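\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\af}{\mathfrak{af}_1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

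\title{Homological epimorphisms and Taylor's functional calculus for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Aristov, the Arens--Michael envelope of a solvable Lie algebra is a homological epimorphism. Taylor's scheme for a non-commutative functional calculus needs the local form of this statement, namely, localizations of the enveloping algebra over small neighbourhoods of the spectrum of an arbitrary Banach module. We show that they exist exactly when the Lie algebra is abelian or is the product of an abelian algebra and the two-dimensional non-abelian one. For every non-abelian nilpotent Lie algebra the scheme fails even over balls. For Borel subalgebras and some more general algebras it works over sets that are convex with respect to the order defined by the roots.
\end{abstract}

\maketitle
\markright{Homological epimorphisms and functional calculus}

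\section{Introduction}

In 1972 J.\,L.~Taylor \cite{T2} proposed a scheme for constructing a holomorphic functional calculus of several non-commuting operators. The operators are regarded as a Banach module $X$ over a finitely generated algebra~$A$. One looks for homomorphisms $A\to B$ that do not change homology, which Taylor called localizations. The algebras $B$ stand for algebras of holomorphic functions on open sets, and there should be enough of them for $X$ to extend to a localization living on any prescribed neighbourhood of its spectrum. For polynomial algebras the scheme leads to Taylor's calculus of commuting operators. Universal enveloping algebras are the next test case (see the introduction to~\cite{Pir_stbflat}), and they raise the following question: \emph{for which finite-dimensional complex Lie algebras $\fg$ does Taylor's scheme produce a functional calculus?}

The problem has been settled for the largest open set, the whole space. The corresponding algebra is the Arens--Michael envelope $\widehat U(\fg)$. After the work of Taylor, Dosi, Pirkovskii and Aristov \cite{T2,Do09,Pi4,Pir_stbflat,ArAMN,Ar_smhe}, it is known that $U(\fg)\to\widehat U(\fg)$ is a homological epimorphism if and only if $\fg$ is solvable. In \cite{Ar_aahe}, which is our starting point, Aristov removed the solvability condition by passing from $U(\fg)$ to the algebra ${\mathscr A}(G)$ of analytic functionals on a connected complex Lie group.

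The aim of this paper is to solve the local problem. We prove that \emph{Taylor's scheme gives a calculus on all neighbourhoods of the spectrum for a solvable Lie algebra $\fg$ if and only if $\fg$ is abelian or is the product of an abelian algebra and the two-dimensional non-abelian algebra~$\af$} (Theorem~\ref{main}). The essential case is the nilpotent one. We show that \emph{every non-abelian nilpotent Lie algebra has a Banach module whose spectrum is a ball and which does not extend to any localization living on a slightly larger ball} (Theorem~\ref{nilp}). Passing to ${\mathscr A}(G)$ does not remove this obstruction.

\subsection*{Relation to spectral theory}
The Taylor spectrum of a Banach module over a nilpotent Lie algebra was studied by Fainstein \cite{Fa93}; see also~\cite{BS01}. Dosi \cite{Do10A} constructed a calculus on its neighbourhoods for \emph{supernilpotent} modules, those on which $[\fg,\fg]$ acts by nilpotent operators. His algebras consist of formal series in a basis of $[\fg,\fg]$ with holomorphic coefficients. This is singled out in \cite{Ar_aahe} as the strongest result in the area, and the corresponding problem for $\widehat U(\fg)$, that is, for all Banach modules, is described as unclear in the introduction to~\cite{Do25}. Theorem~\ref{nilp} shows that a calculus by localizations cannot be had without some restriction on the module, whatever Fr\'echet--Arens--Michael algebras are used.

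For solvable algebras that are not nilpotent the spectrum is known to behave irregularly~\cite{Bi20}. Here we also obtain a positive result. Suppose that the eigenvalues of some inner derivation on $[\fg,\fg]$ have positive real parts, as for a Borel subalgebra. Then the scheme works over polynomially convex sets that are also convex for the order defined by the roots (Theorem~\ref{contr}). For $\fg=\af$ the algebras that arise are among those constructed in~\cite{Ar_sh}, and we borrow from that paper their realization by triangular matrix-valued functions.

\subsection*{Approximate intertwining operators}
Let $\fg$ be nilpotent and let $X$ extend to a localization~$B$. The last differential of the Koszul complex of $X^*\ptn B$ must be topologically injective. This says that a finite-rank operator $X\to B$ which almost commutes with $\fg$ is itself small. The top homology of the Levi factor plays a similar part in~\cite{Pi4}, but our obstruction is analytic, and it appears only through estimates.

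To see it, take the Heisenberg algebra with centre $\CC z$, and let $X$ be the completion of $U(\fg)$ associated with a ball. Multiplication by $z^n$ commutes with $\fg$ and has norm about $c^n/n!$. On elements of degree $N$ much larger than $n$, however, its norm is at most $(C/N)^n$. Cutting it off in a degree proportional to $n$ gives a finite-rank operator that commutes with $\fg$ up to an exponentially small relative error.

In general we use completions of ${\mathscr A}(G)$ defined by submultiplicative weights, as in \cite{Ak08,Ar_aahe}, taking for the weight the exponential of a sub-Finsler length. The decay in high degrees becomes a geometric statement: far from the identity, multiplication by a given element of the last term of the lower central series hardly increases the length (Theorem~\ref{absorb}). For real Heisenberg groups statements of this kind are known from the study of horofunctions~\cite{FNG}. Our proof in arbitrary step uses the complex structure, together with a straightening argument for long geodesics in the spirit of~\cite{HL}.

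\subsection*{Open questions}
Theorem~\ref{nilp} leaves room for a localization whose spectrum is bounded but much larger than that of the module. We have not been able to exclude this.

\begin{que}
Suppose that every Banach module over a solvable Lie algebra $\fg$ extends to a localization with bounded spectrum. Must $\fg$ be contracting in the sense of \S\,\ref{s:main}?
\end{que}

The converse holds by Corollary~\ref{diamonds}.

\begin{que}
Does Theorem~\ref{nilp} hold for all convex bodies?
\end{que}

For Heisenberg algebras it does; see Remark~\ref{heis}.

\tableofcontents

\section{Preliminary definitions and notation}\label{s:prel}

Throughout, $\fg$ is a finite-dimensional solvable complex Lie algebra and $\Delta=(\fg/[\fg,\fg])^*$ is its space of characters. We extend each $\lambda\in\Delta$ to $U(\fg)$ and denote the corresponding one-dimensional module by~$\CC_\lambda$. Associative algebras, homomorphisms and modules are unital. The algebra of bounded operators on a Banach space $X$ is $\mathcal L(X)$, and $\ptn$ is the completed projective tensor product. The letter $C$ denotes positive constants that may change from line to line.

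\subsection*{Spectra}
Let $\pi$ be a homomorphism from $U(\fg)$ to a Banach algebra, and let $E$ be the closure of its range. Put
$$
\sigma(\pi):=\{\lambda\in\Delta:\ |\lambda(a)|\le\|\pi(a)\|\text{ for all }a\in U(\fg)\}.
$$
This is the character space of $E$, and it is compact and polynomially convex. By Turovskii's theorem \cite[\S\,24]{BS01}, a Banach algebra topologically generated by a finite-dimensional solvable Lie subalgebra is commutative modulo its radical. Therefore
\begin{equation}\label{turov}
\spec_E\pi(a)=\{\lambda(a):\ \lambda\in\sigma(\pi)\}\qquad(a\in U(\fg)).
\end{equation}

A Banach $\fg$-module $X$ is given by a homomorphism $\pi\colon U(\fg)\to\mathcal L(X)$, and we put $\sigma(X):=\sigma(\pi)$. For nilpotent $\fg$ this set contains the Taylor spectrum \cite{Fa93}. So our negative results for nilpotent algebras apply all the more to neighbourhoods of the latter.

Now let $\theta\colon U(\fg)\to B$ be a homomorphism to a Fr\'echet--Arens--Michael algebra. For a continuous submultiplicative seminorm $p$ on $B$, let $B_p$ be the associated Banach algebra and $\theta_p\colon U(\fg)\to B_p$ the induced map. We put $\sigma(B):=\bigcup_p\sigma(\theta_p)$. A Banach module $X$ \emph{extends to $B$} if $\pi$ is the composition of $\theta$ and a continuous homomorphism $B\to\mathcal L(X)$.

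\begin{lm}\label{kill}
Let $h,e\in\fg$ and $(\ad h-c)^me=0$ for some $c\in\CC$ and $m\ge1$. If $c\ne\lambda(h)-\mu(h)$ for all $\lambda,\mu\in\sigma(B)$, then $\theta(e)=0$.
\end{lm}
\begin{proof}
Fix $p$. The operator $\ad\theta_p(h)$ on the closure of the range of $\theta_p$ is the difference of two commuting multiplication operators. By \eqref{turov}, $c$ is not in its spectrum. Hence $\theta_p(e)=0$.
\end{proof}

\subsection*{Localizations}
Following \cite{T2}, we call $\theta$ (or $B$) a \emph{localization} if the maps
$$
H_n(U(\fg),Z)\to H_n(B,Z)\qquad(n\ge0)
$$
of continuous Hochschild homology are bijective for every Fr\'echet $B$-bimodule~$Z$. In this paper the target of a localization is always a Fr\'echet--Arens--Michael algebra. Every homological epimorphism in the sense of \cite{Ar_aahe} with such a target is a localization \cite[\S\,1]{T2}.

The space $H_n(U(\fg),Z)=H_n(\fg,Z)$ is the homology of the Chevalley--Eilenberg complex $Z\otimes\bigwedge^\bullet\fg$, where $\zeta\cdot x=\zeta\theta(x)-\theta(x)\zeta$. If $e_1,\dots,e_d$ is a basis of $\fg$, the last differential is
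\begin{equation}\label{topdiff}
\zeta\otimes e_1\wedge\dots\wedge e_d\mapsto\sum_i(-1)^{i-1}\bigl(\zeta\cdot e_i-\tr(\ad e_i)\zeta\bigr)\otimes e_1\wedge\dots\wedge\widehat e_i\wedge\dots\wedge e_d.
\end{equation}
Let $M$ be a right Fr\'echet module over a localization $B$. Taking $Z=B\ptn M$, we see that the complex
\begin{equation}\label{kos}
0\leftarrow M\leftarrow M\ptn B\leftarrow (M\ptn B)\otimes\fg\leftarrow\dots\leftarrow(M\ptn B)\otimes\textstyle\bigwedge^d\fg\leftarrow0
\end{equation}
is exact. Here $(m\otimes b)\cdot x=m\theta(x)\otimes b-m\otimes\theta(x)b$. Conversely, if $B$ is nuclear and \eqref{kos} is exact for $M=B$, then $\theta$ is a localization \cite[Proposition~1.6]{T2}.

\begin{lm}\label{formal}
Let $\theta\colon U(\fg)\to B$ be a localization.

\emph{(A)} If $\CC_\lambda\oplus\CC_\mu$ extends to $B$, then $\lambda$ and $\mu$ extend to continuous characters of~$B$.

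\emph{(B)} If $\theta$ vanishes on an ideal $\fk$ of $\fg$, then $H_n(\fg,Z)\to H_n(\fg/\fk,Z)$ is injective for every Fr\'echet $B$-bimodule~$Z$. If moreover $\fk$ has a complementary subalgebra, then $U(\fg/\fk)\to B$ is a localization.
\end{lm}
\begin{proof}
(A) Let $M$ be the dual module and $P$ a coordinate projection in it. By \eqref{kos}, $P\otimes1$ preserves the kernel of $M\otimes B\to M$. Hence $P$ commutes with~$B$.

(B) The bijection $H_n(\fg,Z)\to H_n(B,Z)$ factors through $H_n(\fg/\fk,Z)$, which gives injectivity. A complementary subalgebra makes $H_n(\fg,Z)\to H_n(\fg/\fk,Z)$ surjective as well.
\end{proof}

\subsection*{Completions of the algebra of analytic functionals}
Let $G$ be a connected complex Lie group with Lie algebra $\fg$, and let ${\mathscr A}(G)$ be the strong dual of $\cO(G)$ with convolution. It contains the delta functions $\delta_g$. It also contains $U(\fg)$, as the dense subalgebra of derivatives at the identity. For a locally bounded submultiplicative weight $\omega\ge1$ put
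$$
\|a\|_\omega:=\sup\{|\langle a,f\rangle|:\ f\in\cO(G),\ |f|\le\omega\}.
$$
This is a continuous submultiplicative seminorm on ${\mathscr A}(G)$. By the bipolar theorem, its unit ball is the closed absolutely convex hull of $\{\omega(g)^{-1}\delta_g:g\in G\}$; cf.~\cite{Ak08} and \cite[\S\,2]{Ar_aahe}.

\section{Localizations: statement of the main results}\label{s:main}

We state three theorems and deduce the first from the other two, which are proved in \S\S\,\ref{s:nilp} and~\ref{s:contr}.

\begin{df}
We say that $\fg$ \emph{admits a Taylor calculus} if for every Banach $\fg$-module $X$ and every open set $V\supset\sigma(X)$ there is a localization $B$ with $\sigma(B)\subset V$ to which $X$ extends.
\end{df}

No compatibility between different $V$ is required, and $B$ may depend on~$X$.

\begin{thm}\label{main}
A finite-dimensional solvable complex Lie algebra admits a Taylor calculus if and only if it is isomorphic to $\CC^k$ or to $\af\times\CC^k$ for some $k\ge0$.
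\end{thm}

\subsection*{Nilpotent Lie algebras}
By a \emph{convex body} we mean a compact convex set $K\subset\Delta$ with $0$ in its interior. (The position of the origin is immaterial, since the automorphisms $x\mapsto x+\lambda(x)$ of $U(\fg)$ translate spectra.) We call $K$ \emph{regular} if its boundary contains no segment and has exactly one supporting real hyperplane at each point. Euclidean balls are regular.

\begin{thm}\label{nilp}
Let $\fg$ be a non-abelian nilpotent Lie algebra and $K\subset\Delta$ a regular convex body. Then there are $\ep\in(0,1/2)$ and a Banach $\fg$-module $X$ with $\sigma(X)=(1-\ep)K$ such that $X$ does not extend to any localization $B$ with $\sigma(B)\subset(1+\ep)K$.
\end{thm}

\begin{co}
Let $V$ be the interior of $K$. There is no localization of $U(\fg)$ whose Banach modules are exactly the Banach $\fg$-modules with spectrum in~$V$.
\end{co}
\begin{proof}
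Such a localization would have $\sigma(B)\subset V$, because every $B_p$ is a Banach $B$-module, and the module $X$ would extend to it.
\end{proof}

\begin{rem}
If $G$ is the simply connected group with Lie algebra $\fg$, then $U(\fg)\to{\mathscr A}(G)$ is a homological epimorphism \cite[Theorem~8.3]{Pir_stbflat}. Homological epimorphisms are closed under composition. So Theorem~\ref{nilp} also excludes homological epimorphisms ${\mathscr A}(G)\to B$ with the stated properties.
\end{rem}

\subsection*{Contracting Lie algebras}
Put $\fn:=[\fg,\fg]$. We call $\fg$ \emph{contracting} if there is $h_0\in\fg$ such that all eigenvalues of $\ad h_0$ on $\fn$ have positive real parts. The algebras in Theorem~\ref{main} are contracting, and so are Borel subalgebras of semisimple Lie algebras.

For such an algebra, $\fh:=\ker\ad h_0$ is an abelian subalgebra complementary to $\fn$, and $\Delta=\fh^*$. Let $\Gamma\subset\Delta$ be the additive monoid generated by the weights of $\fh$ on $\fn$. Bounded subsets of $\Gamma$ are finite. The relation $\mu-\lambda\in\Gamma$ is a partial order on $\Delta$, and we write $[\lambda,\mu]$ for its intervals. A set $V\subset\Delta$ is \emph{saturated} if $\lambda,\mu\in V$ implies $[\lambda,\mu]\subset V$. An open set is \emph{polynomially convex} if it contains the polynomial hull of each of its compact subsets.

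\begin{thm}\label{contr}
Let $\fg$ be contracting and let $V\subset\Delta$ be a non-empty polynomially convex open set. Suppose that $V$ is saturated or that $\dim\fn\le1$. Then there is a nuclear localization $\cO_\fg(V)$ with spectrum $V$ such that a Banach $\fg$-module $X$ extends to $\cO_\fg(V)$ if and only if $\sigma(X)\subset V$.
\end{thm}

\begin{co}\label{diamonds}
Every Banach module over a contracting Lie algebra extends to a localization with bounded convex spectrum.
\end{co}
\begin{proof}
Take an open convex cone $\Lambda\subset\Delta$ whose closure contains $\Gamma$ and contains no line, and let $\mu\in\Lambda$. The sets $(\Lambda-k\mu)\cap(k\mu-\Lambda)$, $k\ge1$, are bounded, convex and saturated, and they exhaust~$\Delta$.
\end{proof}

\subsection*{Reduction to the nilpotent case}
\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency follows from Theorem~\ref{contr}, since a polynomially convex compact set has a basis of polynomially convex open neighbourhoods.

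Suppose that $\fg$ admits a Taylor calculus. Let $\fg=\fh\oplus\bigoplus_{\alpha\in R}\fg_\alpha$ be the decomposition into generalized weight spaces of a Cartan subalgebra $\fh$, where $0\notin R$. A character of $\fg$ is determined by its restriction to $\fh$, and by Lie's theorem we may regard $R$ as a subset of~$\Delta$.

(1) Let $R'\subset R$ be such that $\fp:=\fh\oplus\bigoplus_{\alpha\in R'}\fg_\alpha$ is a subalgebra, and put $\gamma:=\sum_{\alpha\in R'}(\dim\fg_\alpha)\,\alpha$. Assume that $\gamma$ is not a weight of $\bigwedge^k\fg$ for any $k>\dim\fp$. We claim that $R'\subset\{\gamma,-\gamma\}$.

Choose $h\in\fh$ such that $\alpha(h)\notin\{0,\pm\gamma(h)\}$ for all $\alpha\in R\setminus\{\pm\gamma\}$. Take a localization $B$ to which $\CC_0\oplus\CC_\gamma$ extends and whose spectrum lies in a sufficiently small neighbourhood of $\{0,\gamma\}$. By Lemma~\ref{kill}, $\theta$ vanishes on the ideal $\fk$ generated by all $\fg_\alpha$ with $\alpha\ne\pm\gamma$. By Lemma~\ref{formal}(A), $Z=\CC$ is a $B$-bimodule with left action through $0$ and right action through~$\gamma$.

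We have $\tr(\ad x|_\fp)=\gamma(x)$ for $x\in\fp$. By \eqref{topdiff} applied to $\fp$, a generator of the top exterior power of $\fp$ is a cycle in $Z\otimes\bigwedge^\bullet\fg$. It has weight $\gamma$, and the differential preserves weights, so by our assumption it is not a boundary. By Lemma~\ref{formal}(B), its image in $\bigwedge^\bullet(\fg/\fk)$ is non-zero. Thus $\fp\cap\fk=0$, which proves the claim.

(2) Let $\phi$ be a real linear functional on $\Delta$ that vanishes at no point of $R$, and put $R_+:=\{\alpha\in R:\phi(\alpha)>0\}$. The set $R'=R_+$ satisfies the assumptions of~(1). Indeed, the weight $\gamma$ is attained only by exterior monomials that contain a full basis of $\bigoplus_{R_+}\fg_\alpha$ and no other root vector. So every $\alpha\in R_+$ equals $\gamma$, whence $\sum_{R_+}\dim\fg_\alpha\le1$. The same holds for $-\phi$.

Suppose that there are two roots $\alpha$ and $\beta$, with $\phi(\alpha)>0>\phi(\beta)$. Applying (1) to $R'=R$, we get $\alpha,\beta\in\{\pm(\alpha+\beta)\}$. Since the roots are non-zero, $\alpha=\beta=-(\alpha+\beta)$, which is impossible. Thus either $\fg=\fh$, or $\fg=\fh\ltimes\CC e$ with a single root~$\alpha$.

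(3) It remains to show that $\fh$ is abelian. Suppose that it is not. In both cases $\fg$ and $\fh$ have the same characters. In the second case choose $h\in\fh$ with $\alpha(h)=1$. Let $K$ be a Euclidean ball centred at $0$, taken in the second case so small that $|\lambda(h)|<1/4$ on~$K$. Let $X$ and $\ep$ be given by Theorem~\ref{nilp} for $\fh$ and $K$, and let $e$ act on $X$ by zero. By hypothesis, $X$ extends to a localization $B$ of $U(\fg)$ with $\sigma(B)\subset(1+\ep)K$. In the second case $\theta(e)=0$ by Lemma~\ref{kill}. So $B$ is a localization of $U(\fh)$ by Lemma~\ref{formal}(B). This contradicts the choice of~$X$.
\end{proof}

\section{Proof of the theorem on nilpotent Lie algebras}\label{s:nilp}

In this section $\fg$ is nilpotent of step $s\ge2$. The proof of Theorem~\ref{nilp} has three parts:
\begin{itemize}
\item reduction to an inequality for finite-rank operators;
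\item construction of Banach algebras $Y_r$ from a length function;
\item approximation of central elements of $Y_r$ by finite-rank operators.
\end{itemize}

\subsection*{Reduction to an inequality}
Let $X$ be a Banach $\fg$-module. We identify a tensor $T\in X^*\otimes U(\fg)$ with a finite-rank operator $X\to U(\fg)$, and for $x\in\fg$ we put $[T,x](v):=T(xv)-xT(v)$. For a seminorm $p$ on $B$ put
$$
\nu_p(T):=\inf\Bigl\{\sum_k\|\varphi_k\|\,p(\theta(a_k)):\ T=\sum_k\varphi_k\otimes a_k\Bigr\}.
$$

\begin{pr}\label{ineq}
Suppose that $X$ extends to a localization $B$, and let $v_0\in X$. Then there are a continuous submultiplicative seminorm $p$ on $B$ and a constant $C$ such that
$$
\sup_{\|v\|\le1}\|T(v)\,v_0\|\le C\sum_{i=1}^d\nu_p([T,e_i])\qquad\text{for all }T\in X^*\otimes U(\fg).
$$
\end{pr}
\begin{proof}
Consider \eqref{kos} for the right Banach $B$-module $M=X^*$. Its last differential is injective and has closed range, so it is topologically injective by the open mapping theorem. Since $\tr\ad e_i=0$, formula \eqref{topdiff} shows that the map $\xi\mapsto(\xi\cdot e_i)_{i}$ is topologically injective on $X^*\ptn B$. If $\xi=(1\otimes\theta)(T)$, then $\xi\cdot e_i=(1\otimes\theta)([T,e_i])$. Finally, the left-hand side of the inequality is the value at $\xi$ of a continuous seminorm on $X^*\ptn B$.
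\end{proof}

\subsection*{The length function}
Let $G$ be the simply connected group with Lie algebra $\fg$. We identify $G$ with $\fg$ by the exponential map. Choose a decomposition $\fg=\fg_1\oplus\dots\oplus\fg_s$ such that $\fg_j\oplus\dots\oplus\fg_s$ is the $j$th term of the lower central series. Write $g=(g_1,\dots,g_s)$ and $D_\zeta g:=(\zeta g_1,\dots,\zeta^sg_s)$ for $\zeta\in\CC$. The maps $D_\zeta$ need not be automorphisms. Fix an auxiliary norm $\|\cdot\|$ on~$\fg$.

For a convex body $K\subset\Delta=\fg_1^*$ put
$$
|x|:=\max_{\lambda\in K}\re\lambda(x)\quad(x\in\fg_1),\qquad
\ell(g):=\inf\Bigl\{\sum_i|x_i|:\ g=e^{x_1}\cdots e^{x_m},\ x_i\in\fg_1\Bigr\}.
$$
The function $\ell$ is subadditive, but it need not be symmetric. We need the following two statements about it, both proved in the appendix. The first is standard; its part (B) is a form of Pansu's theorem~\cite{Pa83}.

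\begin{lm}\label{length}
\emph{(A)} The ratio of $1+\ell(g)$ and $1+\max_j\|g_j\|^{1/j}$ is bounded above and below by positive constants.

\emph{(B)} For each $\delta>0$ there is $C$ such that $\ell(D_tg)\le(t+\delta)\ell(g)+C$ for all $g\in G$ and $t\in[0,1]$.

\emph{(C)} For each $\delta>0$ there is $m$ such that every $g\in G$ can be written as $e^{x_1}\cdots e^{x_m}$ with $x_i\in\fg_1$ and $\sum|x_i|\le(1+\delta)\ell(g)$.
\end{lm}

\begin{thm}\label{absorb}
Let $K$ be regular, $z\in\fg_s$ and $\kappa>0$. Then there is $C_1$ such that
$$
\ell(ge^{tz})\le\ell(g)+n\qquad\text{whenever }n>0,\ \ell(g)\ge C_1n,\ t\in\CC,\ |t|\le\kappa n^s.
$$
\end{thm}

\subsection*{The Banach algebras $Y_r$}
For $r>0$ let $\|\cdot\|_r$ be the seminorm on ${\mathscr A}(G)$ defined by the weight $e^{r\ell}$, and let $Y_r$ be the corresponding Banach algebra. The seminorms increase with~$r$. By Lemma~\ref{length}(A), every polynomial on $G$ is $O(e^{r\ell})$, so $U(\fg)$ embeds in $Y_r$. We regard $Y_r$ as a left Banach $\fg$-module. Let $U_{\le N}$ be the span of the products of at most $N$ elements of $\fg$. It consists of the derivatives of order at most $N$ at the identity, and $\dim U_{\le N}\le(N+1)^d$.

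\begin{lm}\label{univ}
\emph{(A)} $\sigma(Y_r)=rK$.

\emph{(B)} Let $\pi$ be a homomorphism from $U(\fg)$ to a Banach algebra with $\sigma(\pi)\subset r'K$, where $0<r'<r$. Then $\|\pi(a)\|\le C\|a\|_r$ for all $a\in U(\fg)$.
\end{lm}
\begin{proof}
(A) A character $\lambda$ is contractive for $\|\cdot\|_r$ if and only if $\re\lambda(g)\le r\ell(g)$ on~$G$. This means that $\re\lambda(x)\le r|x|$ on $\fg_1$, that is, $\lambda\in rK$.

(B) Take $r''\in(r',r)$. By \eqref{turov}, the spectra of all $\pi(v)$ with $v\in\fg_1$ and $|v|=1$ lie in one compact subset of $\{\re\zeta\le r'\}$. Surround it by a contour in $\{\re\zeta\le r''\}$. On this contour the resolvents are uniformly bounded, by compactness. Cauchy's formula then gives $\|e^{\pi(x)}\|\le Ce^{r''|x|}$ for all $x\in\fg_1$.

The map $\pi$ integrates to a holomorphic representation of $G$. By Lemma~\ref{length}(C) with $(1+\delta)r''=r$, we have $\|\pi(g)\|\le C^me^{r\ell(g)}$. It remains to apply the definition of $\|\cdot\|_r$ to the matrix coefficients of~$\pi$.
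\end{proof}

The next lemma is an inequality of Bernstein type.

\begin{lm}\label{bern}
For every $\rho>1$ there are $\ep\in(0,1/2)$ and $C$ such that
$$
\|a\|_{1+2\ep}\le C\rho^N\|a\|_{1-\ep}\qquad(N\ge0,\ a\in U_{\le N}).
$$
\end{lm}
\begin{proof}
Let $t_0\in(0,1)$, and choose $\ep\in(0,1/2)$ with $(1+2\ep)t_0<1-\ep$. Suppose that $|f|\le e^{(1+2\ep)\ell}$. By Lemma~\ref{length}(B), $|f\circ D_t|\le Ce^{(1-\ep)\ell}$ for $t\in[0,t_0]$, with $C$ independent of~$f$. Hence $t\mapsto\langle a,f\circ D_t\rangle$, which is a polynomial of degree at most $sN$, is bounded by $C\|a\|_{1-\ep}$ on $[0,t_0]$. By the classical Bernstein inequality, its value at $1$ has modulus at most
$$
C\bigl(y+\sqrt{y^2-1}\bigr)^{sN}\|a\|_{1-\ep},\qquad y=2/t_0-1.
$$
It suffices to take $t_0$ close enough to~$1$.
\end{proof}

\subsection*{Approximation of central elements}
From now on $K$ is regular. Fix a non-zero $z\in\fg_s$ and consider the central elements
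$$
b_n:=\frac{n^{sn}}{n!}\,z^n\in U_{\le n}\qquad(n\ge1).
$$

\begin{pr}\label{widths}
There are $c>0$ and an integer $L\ge1$ such that, for all $n\ge1$ and $r\in[1/2,1]$,
$$
\|b_n\|_r\ge c^n\qquad\text{and}\qquad\dist(b_nv,\,U_{\le Ln})\le(c/4)^n\|v\|_r\quad(v\in Y_r),
$$
the distance being taken in $Y_r$.
\end{pr}
\begin{proof}
Let $\xi$ be a linear functional on $\fg$ with $\xi(z)=1$. Then $\langle z^n,\xi^n\rangle=n!$. By Lemma~\ref{length}(A),
$$
|\xi^n|\le C^n(1+\ell)^{sn}\le c^{-n}n^{sn}e^{\ell/2}
$$
for a suitable $c>0$ and all $n\ge1$. Hence $\|b_n\|_r\ge\|b_n\|_{1/2}\ge c^n$.

In view of the description of the unit ball of $\|\cdot\|_r$, the second inequality follows once we show that
\begin{equation}\label{ondelta}
\dist(b_n\delta_g,\,U_{\le Ln})\le(c/4)^ne^{r\ell(g)}\qquad(g\in G).
\end{equation}
Put $\kappa:=4e/c$, and let $C_1$ be given by Theorem~\ref{absorb}. Since $z$ is central, Cauchy's formula gives
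$$
b_n\delta_g=\frac{n^{sn}}{2\pi i}\oint_{|t|=\kappa n^s}t^{-n-1}\,\delta_{ge^{tz}}\,dt.
$$
Therefore
\begin{equation}\label{cauchy}
\|b_n\delta_g\|_r\le\kappa^{-n}\sup_{|t|=\kappa n^s}e^{r\ell(ge^{tz})}.
\end{equation}
If $\ell(g)\ge C_1n$, the right-hand side is at most $(e/\kappa)^ne^{r\ell(g)}$, and \eqref{ondelta} holds for any~$L$.

Now let $\ell(g)<C_1n$. Expand the entire $Y_1$-valued function $\zeta\mapsto\delta_{D_\zeta g}$ as $\sum_k\zeta^ka_k$. The coefficient $a_k$ is a derivative of order at most $k$ at the identity, so $a_k\in U_{\le k}$. By Lemma~\ref{length}(A), $\ell(D_\zeta g)\le C_2n$ for $|\zeta|=2$, with $C_2$ independent of $g$ and~$n$. Hence $\|a_k\|_1\le2^{-k}e^{C_2n}$. Moreover, \eqref{cauchy} at the identity and Lemma~\ref{length}(A) give $\|b_n\|_1\le C_3^n$. Thus
$$
\Bigl\|b_n\delta_g-b_n\sum_{k\le(L-1)n}a_k\Bigr\|_r\le\bigl(C_3e^{C_2}2^{1-L}\bigr)^n.
$$
The element subtracted from $b_n\delta_g$ lies in $U_{\le Ln}$. So \eqref{ondelta} holds as soon as $C_3e^{C_2}2^{1-L}\le c/4$.
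\end{proof}

\subsection*{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{nilp}]
Take $c$ and $L$ from Proposition~\ref{widths}, and then take $\ep$ from Lemma~\ref{bern} with $\rho=2^{1/L}$. Put $X:=Y_{1-\ep}$. By Lemma~\ref{univ}(A), $\sigma(X)=(1-\ep)K$.

Suppose that $X$ extends to a localization $B$ with $\sigma(B)\subset(1+\ep)K$. Let $p$ be the seminorm given by Proposition~\ref{ineq} for $v_0=1$. By Lemmas~\ref{univ}(B) and~\ref{bern},
\begin{equation}\label{pbound}
p(\theta(a))\le C\|a\|_{1+2\ep}\le C2^n\|a\|_{1-\ep}\qquad(a\in U_{\le Ln+1}).
\end{equation}

Put $m_n:=\dim U_{\le Ln+1}$. This number grows polynomially in~$n$. By Auerbach's lemma, there is a projection $P_n$ of $X$ onto $U_{\le Ln}$ with $\|P_n\|\le m_n$. We regard $b_n$ as an operator on $X$ and put $T_n:=P_nb_n\in X^*\otimes U(\fg)$. Proposition~\ref{widths} gives
$$
\|T_n-b_n\|\le(1+m_n)(c/4)^n\qquad\text{and}\qquad\|T_n\|\ge c^n-(1+m_n)(c/4)^n
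$$
for the norms in $\mathcal L(X)$. Since $b_n$ commutes with $\fg$,
$$
\|[T_n,e_i]\|=\|[T_n-b_n,e_i]\|\le Cm_n(c/4)^n.
$$

The range of $[T_n,e_i]$ lies in $U_{\le Ln+1}$. Expanding in an Auerbach basis of this space, we write $[T_n,e_i]$ as a sum of $m_n$ tensors $\varphi_k\otimes a_k$ with $\|a_k\|_{1-\ep}=1$ and $\|\varphi_k\|\le\|[T_n,e_i]\|$. By \eqref{pbound},
$$
\nu_p([T_n,e_i])\le Cm_n^2(c/2)^n.
$$
Now Proposition~\ref{ineq} yields
$$
c^n-(1+m_n)(c/4)^n\le Cm_n^2(c/2)^n
$$
with $C$ independent of $n$. This is false for large~$n$.
\end{proof}

\begin{rem}\label{heis}
The regularity of $K$ was used only through Theorem~\ref{absorb}. For a Heisenberg algebra that theorem, and hence Theorem~\ref{nilp}, holds for every convex body. Indeed, take a factorization $g=e^{x_1}\cdots e^{x_m}$ of length close to $\ell(g)$, and put $w_k=x_1+\dots+x_k$. If $\|w_k\|\le\delta\ell(g)$ for all $k$, then the central coordinate $\frac12\sum[w_{k-1},x_k]$ of $g$ is $O(\delta\ell(g)^2)$, and so $\ell(g)=O(\sqrt\delta\,\ell(g))$. Thus $\|w_k\|>\delta\ell(g)$ for some $k$ and a fixed $\delta>0$. Conjugating the product of the first $k$ factors by $e^x$ multiplies $g$ by $e^{[x,w_k]}$. Choosing $x$ with $[x,w_k]=tz$, we get $\ell(ge^{tz})\le\ell(g)+C|t|/\ell(g)$.
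\end{rem}

\section{Proof of the theorem on contracting Lie algebras}\label{s:contr}

We keep the notation of Theorem~\ref{contr} and identify $U(\fh)$ with the polynomial algebra $\CC[\Delta]$. For $\gamma\in\Gamma$ let $U_\gamma$ be the generalized weight space of $\fh$ in $U(\fn)$. It is finite-dimensional, and $U(\fg)=\bigoplus_\gamma U_\gamma\otimes\CC[\Delta]$, with the polynomials written on the right. Put
$$
V_\gamma:=\{\lambda\in\Delta:\ [\lambda,\lambda+\gamma]\subset V\}.
$$
This is a finite intersection of translates of $V$, so it is a polynomially convex open set. In particular it is Stein, and polynomials are dense in $\cO(V_\gamma)$. For these and the other facts from several complex variables used below, see~\cite{Ho}.

\subsection*{Construction of the algebra}
In the induced module $U(\fg)\otimes_{U(\fh)}\CC_\lambda\cong U(\fn)$, the spaces $U_{\gamma'}$ with $\gamma'\notin[0,\gamma]$ span a submodule. Let $\rho_{\lambda,\gamma}$ be the representation on the quotient. It acts on the finite-dimensional space $\bigoplus_{\gamma'\in[0,\gamma]}U_{\gamma'}$, on which we fix a norm. Define $B=\cO_\fg(V)$ as the completion of $U(\fg)$ with respect to the submultiplicative seminorms
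$$
a\mapsto\sup_{\lambda\in Q}\|\rho_{\lambda,\gamma}(a)\|\qquad(\gamma\in\Gamma,\ Q\subset V_\gamma\text{ compact}).
$$

\begin{lm}\label{shape}
As a locally convex space, $B=\prod_{\gamma\in\Gamma}U_\gamma\otimes\cO(V_\gamma)$. Hence $B$ is a nuclear Fr\'echet--Arens--Michael algebra, and $\sigma(B)=V$.
\end{lm}
\begin{proof}
Write $a=\sum a_\gamma$ with $a_\gamma\in U_\gamma\otimes\CC[\Delta]$. The $\gamma$-component of $\rho_{\lambda,\gamma}(a)1$ is $a_\gamma(\lambda)$. So the seminorms dominate those of the product.

Conversely, $\rho_{\lambda,\gamma}(a_{\gamma_1})$ vanishes on $U_{\gamma_2}$ unless $\gamma_1+\gamma_2\in[0,\gamma]$. In the latter case its matrix entries are fixed linear combinations of derivatives of $a_{\gamma_1}$ at $\lambda+\gamma_2$, and this point belongs to $V_{\gamma_1}$ when $\lambda\in V_\gamma$. Cauchy's estimates give the opposite domination.

Finally, $\lambda(a)=a_0(\lambda)$, and this functional is continuous exactly when $\lambda\in V$.
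\end{proof}

\subsection*{Extension of Banach modules}
\begin{lm}\label{extend}
A Banach $\fg$-module $X$ extends to $B$ if and only if $\sigma(X)\subset V$.
\end{lm}
\begin{proof}
Necessity follows from $\sigma(B)=V$. Suppose that $\sigma:=\sigma(X)\subset V$, and let $E$ be the closure of $\pi(U(\fh))$ in $\mathcal L(X)$. By \eqref{turov} and the polynomial convexity of $\sigma$, the characters of $E$ lie in~$\sigma$.

Let $V$ be saturated, and fix $\gamma$. For $u\in U_\gamma$ consider the bounded map
$$
E\ptn E\to\mathcal L(X),\qquad f\otimes f'\mapsto f\,\pi(u)\,f'.
$$
It vanishes on the closed ideal $I$ generated by the elements
$$
(\pi(h)\otimes1-1\otimes\pi(h)-\gamma(h))^{\dim U_\gamma}\qquad(h\in\fh).
$$
In the commutative Banach algebra $(E\ptn E)/I$, the joint spectrum of $1\otimes\pi(\fh)$ lies in $\sigma\cap(\sigma-\gamma)\subset V_\gamma$. By the Shilov--Arens--Calder\'on functional calculus, $f\mapsto\pi(uf)$ is continuous on $\CC[\Delta]$ in the topology of $\cO(V_\gamma)$. For all but finitely many $\gamma$ the set $\sigma\cap(\sigma-\gamma)$ is empty. Then the quotient algebra is zero, and so $\pi(U_\gamma)=0$. By Lemma~\ref{shape}, $\pi$ is continuous in the topology of~$B$.

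If $\fn=0$, every set is saturated. If $\fn=\CC e$ with weight $\alpha$ and $\gamma=k\alpha$, we argue in the same way with the map
$$
f_k\otimes\dots\otimes f_0\mapsto f_k\,\pi(e)\,f_{k-1}\cdots\pi(e)\,f_0
$$
on the $(k+1)$th tensor power of $E$. The ideal is now generated by the elements $h^{(j)}-h^{(0)}-j\alpha(h)$, where $h^{(j)}$ is $\pi(h)$ placed in the $j$th factor. In the quotient, the joint spectrum of the elements $h^{(0)}$ lies in $\bigcap_{j=0}^k(\sigma-j\alpha)\subset V_\gamma$.
\end{proof}

\subsection*{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{contr}]
By the two lemmas, it remains to check that \eqref{kos} is exact for $M=B$. The complex $(B\ptn B)\otimes\bigwedge^\bullet\fg$ is the product, over $\gamma\in\Gamma$, of the subcomplexes
$$
\textstyle\bigwedge^\bullet\fh\otimes\displaystyle\bigoplus_{\gamma_1+\beta+\gamma_2=\gamma}U_{\gamma_1}\otimes(\textstyle\bigwedge^\bullet\fn)_\beta\otimes U_{\gamma_2}\otimes\cO(V_{\gamma_1}\times V_{\gamma_2}).
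$$
Each of them is the total complex of a finite double complex. In the direction of $\fh$ we have the Koszul complex of the commuting operators
$$
\lambda_1(h)-\lambda_2(h)-\ad h\qquad(h\in\fh).
$$
Here $(\lambda_1,\lambda_2)\in V_{\gamma_1}\times V_{\gamma_2}$, and $\ad h$ acts on $(\bigwedge^\bullet\fn)_\beta\otimes U_{\gamma_2}$ with the single eigenvalue $(\beta+\gamma_2)(h)$.

After triangularization, this Koszul complex is an iterated extension of Koszul complexes of the affine subspace $\lambda_1=\lambda_2+\beta+\gamma_2$. By Cartan's Theorem~B, it has homology only in degree~$0$. The substitution $\lambda_1=\lambda_2+\ad$, defined by a finite Taylor expansion, identifies this homology with
$$
U_{\gamma_1}\otimes(\textstyle\bigwedge^\bullet\fn)_\beta\otimes U_{\gamma_2}\otimes\cO(W),\qquad W=V_{\gamma_2}\cap(V_{\gamma_1}-\beta-\gamma_2).
$$

The set $W$ consists of those $\lambda$ for which both $[\lambda,\lambda+\gamma_2]$ and $[\lambda+\gamma_2+\beta,\lambda+\gamma]$ lie in~$V$. If $V$ is saturated, this is equivalent to $\lambda\in V_\gamma$. If $\dim\fn\le1$, the two intervals cover $[\lambda,\lambda+\gamma]$. So $W=V_\gamma$ in both cases, and our subcomplex is quasi-isomorphic to
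$$
\bigl(U(\fn)\otimes\textstyle\bigwedge^\bullet\fn\otimes U(\fn)\bigr)_\gamma\otimes\cO(V_\gamma).
$$
Its differential and augmentation are those of the standard bimodule resolution of $U(\fn)$, tensored with the identity. For polynomial coefficients this is clear, since every class has a representative independent of $\lambda_1$. In general it follows by density and continuity. Thus the complex is a resolution of $U_\gamma\otimes\cO(V_\gamma)$. Taking the product over $\gamma$ completes the proof.
\end{proof}

\appendix

\section{Length functions on complex nilpotent groups}

Here we prove Lemma~\ref{length} and Theorem~\ref{absorb}. Both are reduced to the free nilpotent group.

Let $\ff=\ff_1\oplus\dots\oplus\ff_s$ be the free nilpotent complex Lie algebra of step $s$ on $\ff_1=\fg_1$, and let $F$ be its simply connected group. Define $\ell_F$ and $D_t$ as for~$G$. On $F$ the maps $D_t$, $t>0$, are automorphisms, and $\ell_F(D_tg)=t\ell_F(g)$. The projection $w\colon F\to\ff_1$ is a homomorphism, and $|w(g)|\le\ell_F(g)$.

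There is $m_0$ such that every $g\in F$ is a product of $m_0$ exponentials of elements of $\ff_1$ of total length at most $C\max_j\|g_j\|^{1/j}$ \cite[Lemma~1.40]{FS}. It follows that $\ell_F$ is continuous and is comparable with $\max_j\|g_j\|^{1/j}$. In particular, it is proper.

The canonical surjection $q\colon F\to G$ is linear in exponential coordinates and maps $\ff_s$ onto $\fg_s$. We have
\begin{equation}\label{lift}
\ell(g)=\min\{\ell_F(\tilde g):\ q(\tilde g)=g\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{length}]
The linear maps $q_t:=D_tqD_t^{-1}$ depend polynomially on $t$, and they are surjective for all $t\in[0,1]$, including $t=0$. Put
$$
\ell_t(g):=\min\{\ell_F(\tilde g):\ q_t(\tilde g)=g\}.
$$
This function is continuous in $(t,g)$. Lower semicontinuity follows from the properness of $\ell_F$, and upper semicontinuity from the existence of right inverses of $q_t$ depending continuously on~$t$.

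For $t>0$ we have $\ell_t(D_tg)=t\ell(g)$ and $\ell_0(D_tg)=t\ell_0(g)$. Taking $t=1/\ell_0(g)$, we get $\ell(g)/\ell_0(g)=\ell_t(D_tg)$, where $D_tg$ lies in the compact set $\{\ell_0=1\}$. Hence $\ell/\ell_0\to1$ at infinity. Since $\ell_0$ is continuous, homogeneous and positive outside the origin, (A) and (B) follow.

By \eqref{lift} and homogeneity, it suffices to prove (C) on the compact set $\{\ell_F=1\}$. Each of its points $g_0$ has a factorization of length less than $1+\delta/2$. Adding $m_0$ factors, we get factorizations of length less than $1+\delta$ for all points near~$g_0$. It remains to pass to a finite subcover.
\end{proof}

The complex structure enters the proof of Theorem~\ref{absorb} through the next lemma.

\begin{lm}\label{reach}
Let $\ff_1=\CC v\oplus\fu$, where $\fu$ is a complex hyperplane, and let $J$ be the normal subgroup of $F$ whose Lie algebra is the ideal generated by~$\fu$. Then there is $m$ such that every element of $Je^{mv}$ has the form $e^{v+u_1}\cdots e^{v+u_m}$ with $u_k\in\fu$.
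\end{lm}
\begin{proof}
Let $\psi$ denote conjugation by $e^v$. Put $S:=\{e^{v+u}e^{-v}:u\in\fu\}\subset J$ and $S_m:=S\,\psi(S)\cdots\psi^{m-1}(S)$. The products in the statement form the set $S_me^{mv}$, so we must show that $S_m=J$ for some~$m$.

Each $S_m$ is the image of an affine space under a polynomial map and contains the identity. Also $S_{m+k}=S_m\psi^m(S_k)$. The Zariski closures of the $S_m$ are therefore irreducible and increasing, and they stabilize at some variety $\overline S$. We have $\psi(\overline S)\subset\overline S$, and equality holds by dimension. Hence $\overline S$ is closed under multiplication, and so it is an algebraic subgroup.

Its Lie algebra is invariant under the unipotent operator $e^{\ad v}$, and hence under $\ad v$. It contains the tangent vectors $\frac{e^{\ad v}-1}{\ad v}\,u$ to $S$, and hence it contains~$\fu$. Thus it is an ideal containing $\fu$, and $\overline S=J$.

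For large $m$, both $S_m$ and $\psi^m(S_m)$ contain Zariski open dense subsets of~$J$. The product of two such subsets is $J$, so $S_{2m}=J$.
\end{proof}

Now let $K$ be regular. For $v\in\ff_1$ with $|v|=1$, let $\lambda_v$ be the unique point of $K$ with $\re\lambda_v(v)=1$. Regularity means that $|\cdot|$ is differentiable at each such $v$, with derivative $\re\lambda_v$, and that $|x|=\re\lambda_v(x)$ only when $x$ is a non-negative multiple of~$v$.

\begin{lm}\label{line}
As $\tau\to+\infty$, we have $\ell_F(e^{\tau v}e^{y})-\tau\to0$ uniformly for $|v|=1$ and for $y$ in a compact subset of~$\ff_s$.
\end{lm}
\begin{proof}
Denote this difference by $\phi_\tau(v,y)$. It is non-negative, continuous, and non-increasing in~$\tau$. By Dini's theorem, it suffices to prove pointwise convergence.

Fix $v$, and put $\fu:=\ker\lambda_v$. Since $y$ is central,
$$
\phi_{\tau+\tau'}(v,y+y')\le\phi_\tau(v,y)+\phi_{\tau'}(v,y').
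$$
So we may assume that $y$ is homogeneous of degree $j$ in $\fu$ and of degree $s-j$ in~$v$. Here $j\ge1$, because $s\ge2$.

By Lemma~\ref{reach}, $e^{mv}e^y=e^{v+u_1}\cdots e^{v+u_m}$ with $u_k\in\fu$. For $\tau\ge1$ put $\eta:=\tau^{-(s-j)/j}\le1$. The automorphism of $\ff$ that multiplies $v$ by $\tau$ and $\fu$ by $\eta$ fixes~$y$. Applying it, we get
$$
\phi_{m\tau}(v,y)\le\sum_{k=1}^m\tau\bigl(|v+(\eta/\tau)u_k|-1\bigr).
$$
The derivative of $|\cdot|$ at $v$ vanishes on $\fu$, so the right-hand side tends to~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorb}]
Lift $z$ to $\tilde z\in\ff_s$, and put $Q:=\{e^{t\tilde z}:|t|\le\kappa\}$. By \eqref{lift} and an application of $D_{1/n}$, it suffices to find $C_1$ such that
$$
\ell_F(gy)\le\ell_F(g)+1\qquad(g\in F,\ \ell_F(g)\ge C_1,\ y\in Q).
$$

(1) By Lemma~\ref{line}, there is $\tau>0$ such that $\ell_F(e^{\tau v}y)<\tau+1$ whenever $|v|=1$ and $y\in Q$. Consider the compact set
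$$
\Sigma:=\{h\in F:\ \ell_F(h)=\tau\text{ and }\ell_F(hy)\ge\tau+1\text{ for some }y\in Q\}.
$$
We claim that $|w(h)|<\tau$ on $\Sigma$. Otherwise $w(h)=\tau v$ for some $h\in\Sigma$ and some $v$ with $|v|=1$. Take a sequence of factorizations $h=e^{x_1}\cdots e^{x_m}$ with $\sum|x_i|\to\tau$. Then $\sum(|x_i|-\re\lambda_v(x_i))\to0$.

On the unit sphere of $|\cdot|$, the function $1-\re\lambda_v$ is bounded away from zero outside any neighbourhood of~$v$. Hence $\sum\bigl\|x_i-|x_i|v\bigr\|\to0$. All the partial products stay in a fixed compact set. Replacing the $x_i$ by $|x_i|v$ one at a time, we therefore get $h=e^{\tau v}$ in the limit. This contradicts the choice of~$\tau$. By compactness, $|w(h)|\le\tau-\delta$ on $\Sigma$ for some $\delta>0$.

(2) We claim that $\ell_F(h_1\cdots h_k)<k\tau$ for all $h_1,\dots,h_k\in\Sigma$ if $k$ is large enough. Write $h_i=c_ie^{w_i}$, where $w_i=w(h_i)$ and $c_i$ lies in a fixed compact subset of $[F,F]$. Then
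$$
h_1\cdots h_k=c\,e^{w_1}\cdots e^{w_k},\qquad c=\prod_{i=1}^ka_ic_ia_i^{-1},\quad a_i=e^{w_1}\cdots e^{w_{i-1}}.
$$
The elements $D_{1/k}a_i$ are uniformly bounded, and the coordinates of $D_{1/k}c_i$ are $O(k^{-2})$. So $D_{1/k}c$ is a product of $k$ elements with coordinates $O(k^{-2})$, and it tends uniformly to the identity. Thus $\ell_F(c)=o(k)$, and
$$
\ell_F(h_1\cdots h_k)\le k(\tau-\delta)+o(k).
$$
This proves the claim. Fix such a $k$, and put $C_1:=k\tau$.

(3) Let $\ell_F(g)\ge C_1$. Cut almost optimal factorizations of $g$ at the lengths $\tau,2\tau,\dots,k\tau$ and pass to a limit. This gives
$$
g=h_1\cdots h_kg',\qquad\ell_F(h_i)=\tau,\qquad\ell_F(g)=k\tau+\ell_F(g').
$$
In particular, $\ell_F(h_1\cdots h_k)=k\tau$. By (2), some $h_i$ does not belong to~$\Sigma$. Every $y\in Q$ is central, so we may write $gy=h_1\cdots(h_iy)\cdots h_kg'$. Hence $\ell_F(gy)\le\ell_F(g)+1$.
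\end{proof}

\end{document}
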